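\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HC}{\mathcal H_\infty}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\og}{\overline\gamma}

\title{The endpoint of Furstenberg's sumset theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X,Y\subset[0,1]$ be $\times r$- and $\times s$-invariant, with $r,s$ multiplicatively independent, and let $d=\dim X+\dim Y$. Glasscock, Moreira and Richter proved that the sets $\lambda X+\eta Y$ have locally uniformly positive Hausdorff content in every dimension below $\min(1,d)$. For $0<d<1$ we prove this at the exact exponent $d$, for the gauge $\rho^d\exp((\log\frac1\rho)^\sigma)$ with an explicit $\sigma<1$. For $d>1$ we prove the analogous statement for a class that contains all sofic sets. For general invariant sets with $d\ge1$ we show that no gauge $\rho^{1-o(1)}$ works. In particular, $X+Y$ can be Lebesgue null although $\dim X$ and $\dim Y$ are arbitrarily close to $1$. This answers a question of Hochman in the negative.
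\end{abstract}

\section{Introduction}

Throughout, $r,s\ge2$ are integers and $\theta=\log r/\log s$ is irrational. A set $X\subset[0,1]$ is \emph{$\times r$-invariant} if it is non-empty and closed, and $\{rx\}\in X$ for all $x\in X$. For a $\times r$-invariant set $X$ and a $\times s$-invariant set $Y$, put
\[
d=\dim X+\dim Y,\qquad \og=\min(1,d),
\]
where $\dim$ is Hausdorff dimension. Given $\phi:(0,\infty)\to(0,\infty)$ and $E\subset\R$, let $\HC^\phi(E)$ be the infimum of $\sum\phi(|U|)$ over countable covers of $E$ by bounded open intervals $U$. We write $\HC^\gamma$ when $\phi(\rho)=\rho^\gamma$.

\subsection{Known results}

Furstenberg conjectured that $\dim(X+Y)=\og$. Peres and Shmerkin \cite{PS} proved this for digit Cantor sets, and Hochman and Shmerkin \cite{HS} proved it in general. Glasscock, Moreira and Richter obtained a uniform version.

\begin{thmA}[\cite{GMR1}]
For every compact $I\subset\R\setminus\{0\}$ and every $0<\eps<\og$,
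\[
\inf_{\lambda,\eta\in I}\HC^{\og-\eps}(\lambda X+\eta Y)>0 .
\]
\end{thmA}

Theorem A also follows from Shmerkin's work \cite{Sh} on the intersection conjecture, which was proved independently by Wu \cite{Wu} and extended to several bases by Corso and Shmerkin \cite{CS}. These results lose a factor $\rho^{\eps}$ at scale $\rho$, and state no rate as $\eps\to0$. To my knowledge, the best results about the endpoint $\eps=0$ are the following.

\begin{itemize}
\item For $d<1$, Yu \cite{Yu} showed that a slice of $X\times Y$ branches, near each of its points, at only $o(N)$ of the first $N$ scales. He obtained a power saving when $d$ is small. For the bases $2$ and $3$ his bound is $O(N^{27d})$, which is non-trivial for $d<1/27$.
\item Ero\u glu \cite{Er} showed that sums of affine Cantor sets can have zero $d$-dimensional Hausdorff measure.
\item For $d>1$, Marstrand's theorem \cite{Ma} shows that $X+tY$ has positive Lebesgue measure for almost every $t$. Hochman asked whether $X+Y$ itself must have positive measure (\cite[Problem 4.10]{Ho}; see also \cite[Section 5]{GMR2}). Nazarov, Peres and Shmerkin \cite{NPS} found digit Cantor sets with $d>1$ for which the natural measure on $X+tY$ is singular for a residual set of $t$. For nonlinear Cantor sets, Algom, Rodriguez Hertz and Wang \cite{ARW} recently proved positive measure for every $t\ne0$.
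\end{itemize}

\subsection{New results}

Write $\|\cdot\|$ for the distance to $\Z$. By Baker's theorem \cite[Theorem 3.1]{Ba}, there are $\tau\ge1$ and $c_\theta>0$ such that
\begin{equation}\label{baker}
\|q\theta\|\ge c_\theta\, q^{-\tau}\qquad(q=1,2,\dots).
\end{equation}
Fix such a $\tau$. For the bases $2$ and $3$ one may take $\tau=13.3$ \cite{Rh}.

A \emph{digit Cantor set} in base $b$ is a set $\{\sum_{l\ge1}a_lb^{-l}:a_l\in\mathcal D\}$ with $\emptyset\ne\mathcal D\subset\{0,\dots,b-1\}$. Call a $\times r$-invariant set $X$ \emph{approximable} if it contains digit Cantor sets, in bases that are powers of $r$, of dimension arbitrarily close to $\dim X$. Sets defined by subshifts of finite type or by sofic shifts are approximable. To see this, take a right-resolving presentation, fix a vertex in a component of maximal entropy, and use as digits the labels of the loops of a suitable large length at that vertex.

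\begin{theorem}\label{main}
Let $X$ be $\times r$-invariant and $Y$ be $\times s$-invariant. Assume that either
\begin{itemize}
\item[\rm(a)] $0<d<1$, or
\item[\rm(b)] $d>1$, and $X$ and $Y$ are approximable.
\end{itemize}
Let
\[
1-\frac{|1-d|}{2\tau}<\sigma<1,\qquad
\phi(\rho)=\rho^{\og}\exp\big((\log^+\tfrac1\rho)^\sigma\big).
\]
Then, for every compact $I\subset\R\setminus\{0\}$,
\begin{equation}\label{gauge}
\inf_{\lambda,\eta\in I}\HC^\phi(\lambda X+\eta Y)>0 .
\end{equation}
Consequently there is $c>0$, independent of $\eps$, such that for all $0<\eps<\og$,
\begin{equation}\label{rate}
\inf_{\lambda,\eta\in I}\HC^{\og-\eps}(\lambda X+\eta Y)\ge c\exp\big(-\eps^{-2\tau/|1-d|}\big).
\end{equation}
\end{theorem}

Case (a) covers all invariant sets. The next theorem shows that an extra hypothesis is unavoidable once $d\ge1$.

\begin{theorem}\label{counter}
Let $\alpha,\beta\in(0,1)$ and let $\Lambda\subset\R$ be countable. Let $\psi:(0,\infty)\to(0,\infty)$ satisfy $\psi(\rho)=O(\rho^{1-\eps})$ as $\rho\to0$, for every $\eps>0$. Let $F:(0,1)\to(0,\infty)$ be arbitrary. Then there are a $\times r$-invariant set $X$ and a $\times s$-invariant set $Y$, with $\dim X=\alpha$ and $\dim Y=\beta$, such that for every $t\in\Lambda$:
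\begin{itemize}
\item[\rm(i)] $\HC^\psi(X+tY)=0$;
\item[\rm(ii)] $\HC^{1-\eps}(X+tY)\le F(\eps)$ for a sequence of values of $\eps$ tending to $0$.
\end{itemize}
\end{theorem}

Taking $\psi(\rho)=\rho$, $\Lambda=\mathbb Q$ and $\alpha+\beta>1$ answers Hochman's question negatively, for every pair of bases.

Together, the theorems give a dichotomy. Fix the bases and the dimensions $\alpha,\beta\in(0,1)$. Then Theorem A can be strengthened to a single gauge $\rho^{\og-o(1)}$, valid for all invariant sets of these dimensions, \emph{if and only if} $\alpha+\beta<1$.

Theorem \ref{main} also applies to integers. The following set arises in a question of Erd\H os (see \cite{Me}). The best previous lower bound that I know for it is $x^{1-o(1)}$, from \cite{GMR2}.

\begin{corollary}\label{integers}
Let $A$ be the set of sums of distinct powers of $3$, and $B$ the set of sums of distinct powers of $4$. There are $\sigma<1$ and $c>0$ such that, for all $x\ge3$,
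\[
\#\big((A+B)\cap[0,x]\big)\ge c\,x\exp\big(-(\log x)^\sigma\big).
\]
\end{corollary}

\begin{proof}
Let $X$ and $Y$ have digits $\{0,1\}$ in bases $3$ and $4$, so that $d>1$. Let $3^n$ and $4^m$ be the largest powers not exceeding $x/2$. Then
\[
3^nX+4^mY\subset\big((A+B)\cap[0,x]\big)+[0,2].
\]
Hence $(3^n/x)X+(4^m/x)Y$ is covered by $\#((A+B)\cap[0,x])$ open intervals of length $3/x$. Apply \eqref{gauge} with $I=[\frac18,\frac12]$.
\end{proof}

We do not treat approximable sets with $d=1$. We also do not decide whether $X+Y$ has positive measure for digit Cantor sets with $d>1$.

The proofs do not use Theorem A or the intersection theorem. Apart from \eqref{baker}, the only substantial result used is Furstenberg's theorem that the box dimension of an invariant set exists and equals its Hausdorff dimension \cite[Proposition III.1]{Fu}.

\section{Reductions and the rotation}\label{prelim}

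We first deduce \eqref{rate} from \eqref{gauge}. Choose $\sigma$ with $\sigma/(1-\sigma)=2\tau/|1-d|$; this lies in the permitted range. For $u\ge0$ we have $u^\sigma\le\eps u+\eps^{-\sigma/(1-\sigma)}$, as one sees by comparing $u$ with $\eps^{-1/(1-\sigma)}$. Therefore
\[
\phi(\rho)\le\rho^{\og-\eps}\exp\big(\eps^{-2\tau/|1-d|}\big)\qquad(0<\rho\le1).
\]
A cover containing an interval longer than $1$ has $\sum|U|^{\og-\eps}\ge1$. So \eqref{rate} follows.

Next, $\lambda X+\eta Y=\lambda(X+tY)$ with $t=\eta/\lambda$, and $\phi(|\lambda|\rho)\asymp\phi(\rho)$ uniformly for $\lambda\in I$ and $\rho>0$. It therefore suffices to bound $\HC^\phi(X+tY)$ from below, uniformly for $t$ in a compact set $J\subset\R\setminus\{0\}$. In Sections \ref{prelim}--\ref{super}, the constants $C$ and the constants implied by $\ll$ may depend on $r,s,\tau,X,Y,J,\sigma$, and on nothing else.

Fix $t\in J$. For integers $n\ge0$ and $u\in\R$, put
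\[
n'=\lfloor n\theta\rfloor,\qquad t_n=t\,s^{\{n\theta\}},\qquad
\Pi_u(x,y)=x+uy,\qquad D_n(x,y)=(r^nx,s^{n'}y).
\]
Since $r^n=s^{n'}s^{\{n\theta\}}$, we have the renormalization identity used in \cite{PS,GMR1}:
\begin{equation}\label{renorm}
\Pi_{t_n}\circ D_n=r^n\,\Pi_t .
\end{equation}
All the $t_n$ lie in a compact set $J^*\subset\R\setminus\{0\}$ that depends only on $J$ and $s$.

\begin{lemma}\label{rotation}
For every integer $N\ge1$ and every interval $V$,
\[
\#\{0\le i<N:t_i\in V\}\ll N\max\big(|V|,N^{-1/\tau}\big).
\]
\end{lemma}

\begin{proof}
The condition $t_i\in V$ confines $\{i\theta\}$ to an interval of length $\ell\ll|V|$. Dirichlet's theorem gives coprime $p,q$ with $1\le q\le N$ and $|q\theta-p|\le1/N$. By \eqref{baker}, $q\gg N^{1/\tau}$. For $0\le i<N$ we have $|i\theta-ip/q|\le1/q$. As $i$ runs through $q$ consecutive integers, $ip/q$ runs once through the multiples of $1/q$ modulo $1$. So the count is at most $(2N/q)(q\ell+3)$.
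\end{proof}

\section{Proof of Theorem \ref{main}(a)}\label{sub}

As in \cite{Yu}, we count the scales at which a fibre of $\Pi_t$ branches. We do not try to control every fibre. We show instead that, along every orbit, the times at which the fibre branches often are rare. A cheap cover of $X+tY$ then lets us encode the points of $X\times Y$ more efficiently than their dimension allows. This last step is modelled on Furstenberg's proof of \cite[Proposition III.1]{Fu}.

Choose $d_1\in(d,1)$ so that
\[
\kappa:=1-\frac{1-d_1}{2\tau}<\sigma .
\]
Then $\frac12<\kappa<1$. Let $Z=(X\times Y)\cap[0,1)^2$. By Furstenberg's theorem, $Z$ has box dimension $d$. For $z=(x,y)\in Z$ and $k\ge0$, put
\[
z_k=(\{r^kx\},\{s^{k'}y\})\in Z .
\]
An \emph{$n$-cell} is a product of half-open $r$-adic and $s$-adic intervals of lengths $r^{-n}$ and $s^{-n'}$. The $n$-cell of $(x,y)$ is specified by the first $n$ base-$r$ digits of $x$ and the first $n'$ base-$s$ digits of $y$. We write $x(w)$ and $y(w)$ for the coordinates of $w\in\R^2$.

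\subsection{Good and bad points}

For $v\in\R^2$ and $N\ge1$, let $E_N(v)$ be the set of $u\in J^*$ for which some $w\in Z+\Z^2$ satisfies
\begin{equation}\label{witness}
\frac1{2r}\le|x(w-v)|\le1,\qquad|\Pi_u(w-v)|\le N^{-1/\tau}.
\end{equation}
This set depends only on $v$ modulo $\Z^2$. We claim that, uniformly in $v$,
\begin{equation}\label{radial}
\#\{0\le i<N:t_i\in E_N(v)\}\ll N^{1-(1-d_1)/\tau}=N^{2\kappa-1}.
\end{equation}

Put $\delta=N^{-1/\tau}$. We may assume $\delta\le1/(4r)$, since \eqref{radial} is trivial for bounded $N$. Then \eqref{witness} forces $|y(w-v)|\asymp1$. The relevant points $w$ thus lie in boundedly many translates of $Z$, so they are covered by $\ll\delta^{-d_1}$ sets of diameter at most $\delta$. If $(u,w)$ and $(\tilde u,\tilde w)$ satisfy \eqref{witness} and $|w-\tilde w|\le\delta$, then
\[
|u-\tilde u|\,|y(w-v)|=|\Pi_u(w-v)-\Pi_{\tilde u}(w-v)|\ll\delta .
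\]
Hence $E_N(v)$ is covered by $\ll\delta^{-d_1}$ intervals of length $\delta$, and Lemma \ref{rotation} gives \eqref{radial}.

Call $z\in Z$ \emph{$N$-good} if
\[
\#\{0\le i<N:t_i\in E_N(z_i)\}\le N^\kappa,
\]
and \emph{$N$-bad} otherwise. The parameter $t$ in this definition is the same for all points.

\begin{lemma}\label{rare}
Let $z\in Z$, and let $W$ be a set of $N$ consecutive non-negative integers. Then $z_k$ is $N$-bad for $\ll N^\kappa$ values of $k\in W$.
\end{lemma}

\begin{proof}
Write $z=(x,y)$. We count the pairs $(k,i)$ with $k\in W$, $0\le i<N$ and $t_i\in E_N((z_k)_i)$. We have
\[
(z_k)_i=\big(\{r^{k+i}x\},\{s^{k'+i'}y\}\big),\qquad k'+i'\in\{(k+i)',\,(k+i)'-1\}.
\]
So $(k+i,k'+i')$ takes at most $4N$ values. Once this value is fixed, the point $(z_k)_i$ is fixed and $i$ determines $k$. By \eqref{radial}, the total number of pairs is $\ll N\cdot N^{2\kappa-1}$. Each bad $k$ contributes more than $N^\kappa$ pairs.
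\end{proof}

\begin{lemma}\label{fibre}
Let $1\le n\le N<2n$, and let $U$ be an interval with $|U|\le r^{-n}$. The set $G$ of $N$-good points $z\in Z$ with $\Pi_tz\in U$ meets at most $\exp(Cn^\kappa)$ $n$-cells.
\end{lemma}

\begin{proof}
Assume $G\neq\emptyset$. Let $G_0\subset G$ be a maximal subset whose first coordinates are more than $r^{-n}$ apart. Since $|U|\le r^{-n}$ and $|t|\gg1$, every point of $G$ is within $O(r^{-n})$ of a point of $G_0$. So $G$ meets $\ll\#G_0$ cells.

We construct non-empty sets $G_0\supset G_1\supset\dots\supset G_n$ with $\operatorname{diam}x(G_i)\le r^{-i}$. If $\operatorname{diam}x(G_i)\le r^{-i-1}$, put $G_{i+1}=G_i$. Otherwise call $i$ a \emph{split}, and use the pigeonhole principle to choose $G_{i+1}$ with $\#G_{i+1}\ge\#G_i/r$. The set $G_n$ consists of a single point $z$.

If $i$ is a split, some $w\in G_i$ satisfies $\frac12r^{-i-1}\le|x(w-z)|\le r^{-i}$. We have $D_iw\in Z+\Z^2$, and \eqref{renorm} gives
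\[
|\Pi_{t_i}(D_iw-D_iz)|\le r^{i-n}.
\]
Hence $t_i\in E_N(D_iz)=E_N(z_i)$, unless $r^{n-i}<N^{1/\tau}$. As $z$ is $N$-good, there are at most $N^\kappa+\log_rN$ splits. Therefore $\#G_0\le Nr^{N^\kappa}$.
\end{proof}

\subsection{Parsing an orbit}

We will choose a large integer $n_0$ and then a small $c_0>0$, both independent of $t$. Suppose, for a contradiction, that $\HC^\phi(X+tY)<c_0$. By compactness there is a finite cover $\cU$ of $X+tY$ by open intervals with $\sum_{U\in\cU}\phi(|U|)<c_0$.

Define $n(U)$ by $r^{-n(U)-1}<|U|\le r^{-n(U)}$. Since $\phi(\rho)\ge\rho^d$, taking $c_0$ small ensures that $n(U)\ge n_0$ for all $U\in\cU$. Let $N(U)$ be the power of two in $[n(U),2n(U))$, and let $n_*=\max_{U\in\cU}n(U)$.

Fix $z\in Z$ and a large integer $M$. Start at time $k=0$. At time $k$, choose $U\in\cU$ containing $\Pi_tz_k$, and take one of the following steps.
\begin{itemize}
\item If $z_k$ is $N(U)$-good, \emph{jump} to time $k+n(U)$. This jump occupies the times in $[k,k+n(U))$.
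\item If $z_k$ is $N(U)$-bad, \emph{skip} to time $k+1$. Call $k$ a skip time with label $N(U)$.
\end{itemize}
Stop on first reaching a time $M_1\ge M$, so that $M_1<M+n_*$. Let $S$ be the number of skips, and let $n_1,n_2,\dots$ be the lengths of the jumps. Sums over $j$ below run over these jumps.

\begin{lemma}\label{skips}
There are constants $n_0$ and $C_1$, independent of $t,\cU,z,M$, for which
\[
S\le C_1\Big(n_*^\kappa+\sum_jn_j^\kappa\Big).
\]
\end{lemma}

\begin{proof}
Fix a power of two $N$. Call a window $[lN,(l+1)N)$, $l\ge0$, \emph{active} if it contains a skip time of any label. Let $a_N$ be the number of active windows.

All active windows but at most one lie in $[0,M_1)$, where every time is a skip time or is occupied by a jump. A jump meets at most two active windows, because a window contained in a jump is not active. Hence
\[
N(a_N-1)\le S+\sum_j\min(n_j,2N).
\]
By Lemma \ref{rare}, the number of skips with label $N$ is
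\[
\ll N^\kappa a_N\le N^\kappa+N^{\kappa-1}S+N^{\kappa-1}\sum_j\min(n_j,2N).
\]
Sum this over the powers of two $N\in[n_0,2n_*)$. Since $0<\kappa<1$, we have $\sum_NN^{\kappa-1}\min(n,2N)\ll n^\kappa$ for every $n\ge1$. Thus
\[
S\le C\Big(n_*^\kappa+n_0^{\kappa-1}S+\sum_jn_j^\kappa\Big),
\]
with $C$ independent of $n_0$. Choose $n_0$ so that $Cn_0^{\kappa-1}\le\frac12$.
\end{proof}

\subsection{Counting}

Write $z=(x,y)$. The \emph{record} of a step from time $k$ to time $k+n$ consists of its type (skip or jump) and two strings: the digits of $x$ in positions $k+1,\dots,k+n$, and the digits of $y$ in positions $k'+1,\dots,(k+n)'$. The value of $k$ is not part of the record. The sequence of records determines the $M$-cell of $z$.

The two strings are those that specify the $n$-cell of $z_k$, with at most one extra base-$s$ digit. So the number of possible skip records is at most a constant $B=B(r,s)\ge1$. By Lemma \ref{fibre}, each $U\in\cU$ gives rise to at most $(s+1)\exp(Cn(U)^\kappa)$ jump records, as $z$ and $k$ vary.

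Put $A=1+C_1(1+\log(4B))$. Give each skip record the weight $1/(4B)$, and each jump record of length $n$ the weight $r^{-dn}\exp(An^\kappa)$. Since $\kappa<\sigma$, the total weight of all possible jump records is at most
\[
(s+1)\sum_{U\in\cU}r^{-dn(U)}\exp\big((C+A)n(U)^\kappa\big)\ll\sum_{U\in\cU}\phi(|U|)<c_0 .
\]
Choose $c_0$ so small that this total is at most $\frac14$. All possible records together then have weight at most $\frac12$. Define the weight of a sequence of records to be the product of their weights. All finite sequences together have weight at most $2$.

On the other hand, by Lemma \ref{skips} and the choice of $A$, the sequence produced by $z$ has weight
\[
(4B)^{-S}r^{-d\sum_jn_j}\exp\Big(A\sum_jn_j^\kappa\Big)
\ge c_*\,r^{-dM}\exp\Big(S+\sum_jn_j^\kappa\Big)
\ge c_*\,r^{-dM}e^{M/n_*}.
\]
Here $c_*>0$ depends on $n_*$ but not on $z$ or $M$. The last inequality holds because there are at least $M/n_*$ steps.

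Points in different $M$-cells produce different sequences. So $Z$ meets at most $2c_*^{-1}r^{dM}e^{-M/n_*}$ $M$-cells, for every large $M$. These cells have diameter $O(r^{-M})$, so the box dimension of $Z$ is less than $d$. This contradiction shows that $\HC^\phi(X+tY)\ge c_0$ for all $t\in J$. \qed

\section{Proof of Theorem \ref{main}(b)}\label{super}

We measure the oscillation of a projected measure at each scale in $L^1$, so that rescaling costs nothing. This principle is central to \cite{ARW}, where it is applied to Littlewood--Paley pieces. The Fourier estimate below is in the style of Falconer \cite{Fa}.

Replacing $r$ and $s$ by powers multiplies $\theta$ by a rational number, and so preserves \eqref{baker} with the same $\tau$. Passing to subsets, we may therefore assume that $X$ and $Y$ are digit Cantor sets in bases $r$ and $s$, of dimensions $\alpha$ and $\beta$, where
\[
d_0:=\alpha+\beta>1,\qquad\kappa:=1-\frac{d_0-1}{2\tau}<\sigma .
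\]
Note that $\kappa\ge\frac12$. Let $\mu_X$ and $\mu_Y$ be the measures obtained by choosing the allowed digits independently and uniformly. They satisfy $\mu_X(V)\ll|V|^\alpha$ and $\mu_Y(V)\ll|V|^\beta$ for all intervals $V$. Let $\nu_u$ be the image of $\mu_X\times\mu_Y$ under $\Pi_u$.

For a probability measure $\nu$ on $\R$ and $\rho>0$, put
\[
\omega(\nu,\rho)=\frac1\rho\int_\R\big|\nu([v,v+\rho))-\nu([v+\rho,v+2\rho))\big|\,dv\ \le2 .
\]
This is convex in $\nu$. It is unchanged when $\nu$ is translated, and when $\nu$ and $\rho$ are dilated by the same factor.

If $z$ has law $\mu_X\times\mu_Y$, then $D_kz$ is the sum of a random integer vector and an independent point with law $\mu_X\times\mu_Y$. By \eqref{renorm}, the dilate of $\nu_t$ by $r^k$ is thus a convex combination of translates of $\nu_{t_k}$. Hence
\begin{equation}\label{convex}
\omega(\nu_t,r^{-k}\rho)\le\omega(\nu_{t_k},\rho).
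\end{equation}

\begin{lemma}\label{osc}
For all $N\ge1$, we have $\sum_{n=1}^N\omega(\nu_t,r^{-n})\ll N^\kappa$.
\end{lemma}

\begin{proof}
Write $\widehat\mu(\xi)=\int e^{-i\xi y}\,d\mu(y)$. For $T\ge1$ and any Borel function $g$ with $|g|\le1$ on $[0,1]$, a Gaussian majorant gives
\[
\int_{-T}^T|\widehat{g\mu_Y}|^2\ll T\iint e^{-T^2(y-\tilde y)^2/4}\,d\mu_Y(y)\,d\mu_Y(\tilde y)\ll T^{1-\beta}.
\]
In the same way, $\int_{-T}^T|\widehat{\mu_X}|^2\ll T^{1-\alpha}$. Take $g(y)=1$ and $g(y)=y$, and use the inequality $\sup_{[l,l+1]}|f|^2\le\int_l^{l+1}(2|f|^2+|f'|^2)$. This gives
\begin{equation}\label{sup}
\sum_{l\in\Z,\ |l|\le T}\ \sup_{[l,l+1]}|\widehat{\mu_Y}|^2\ll T^{1-\beta}.
\end{equation}

Choose an integer $m\ge0$ with $\rho:=r^{-m}\in[N^{-1/\tau},rN^{-1/\tau})$. Let $|\xi|\ge1$. By Lemma \ref{rotation}, a given unit interval contains $t_k\xi$ for $\ll N\max(\rho,|\xi|^{-1})$ values of $k\in[0,N)$. Also $|t_k\xi|\ll|\xi|$. So \eqref{sup} gives
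\begin{equation}\label{avg}
\frac1N\sum_{k=0}^{N-1}|\widehat{\mu_Y}(t_k\xi)|^2\ll|\xi|^{-\beta}\max(1,\rho|\xi|).
\end{equation}

Now $\omega(\nu,\rho)$ is the $L^1$ norm of the convolution of $\nu$ with $\rho^{-1}(1_{(-\rho,0]}-1_{(-2\rho,-\rho]})$. The Fourier transform of this kernel has modulus $|e^{i\rho\xi}-1|^2/(\rho|\xi|)$. The measures $\nu_u$, $u\in J^*$, have uniformly bounded supports. By Cauchy--Schwarz and Plancherel,
\[
\omega(\nu_u,\rho)^2\ll\int|\widehat{\mu_X}(\xi)|^2\,|\widehat{\mu_Y}(u\xi)|^2\min\Big(\rho|\xi|,\frac1{\rho|\xi|}\Big)^2d\xi .
\]
Average over $u=t_k$, apply \eqref{avg}, and split $|\xi|\ge1$ into dyadic ranges. Since $0<d_0-1\le1$,
\[
\frac1N\sum_{k=0}^{N-1}\omega(\nu_{t_k},\rho)^2\ll\rho^2+\sum_{T=1,2,4,\dots}T^{1-d_0}\min(1,\rho T)^2\ll\rho^{d_0-1}.
\]
Finally, by \eqref{convex} and Cauchy--Schwarz,
\[
\sum_{n=1}^N\omega(\nu_t,r^{-n})\le2(m+1)+\sum_{k=0}^{N-1}\omega(\nu_{t_k},\rho)\ll\log(2N)+N\rho^{(d_0-1)/2}\ll N^\kappa .\qedhere
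\]
\end{proof}

For $a\in[0,1]$ and $n\ge0$, let $\mathcal P_n^a$ be the partition of $\R$ into the intervals $a+r^{-n}[l,l+1)$, $l\in\Z$. Let $f_n^a$ be the function equal to $r^n\nu_t(Q)$ on each $Q\in\mathcal P_n^a$. Then $f_0^a\le1$ and $f_{n+1}^a\le rf_n^a$, and all these functions are positive $\nu_t$-almost everywhere. Using $\log^+u\le|u-1|$, we get
\begin{align*}
\int\log^+\frac{f_{n+1}^a}{f_n^a}\,d\nu_t
&=\int_{\{f_n^a>0\}} f_{n+1}^a\log^+\frac{f_{n+1}^a}{f_n^a}\,dv
\le r\int|f_{n+1}^a-f_n^a|\,dv\\
&\le r^2\sum_{Q\in\mathcal P_{n+1}^a}\big|\nu_t(Q)-\nu_t(Q+r^{-n-1})\big| .
\end{align*}
The last step holds because each of $r$ numbers differs from their mean by at most the sum of the absolute differences of consecutive terms. The average of the last sum over $a\in[0,1]$ is exactly $\omega(\nu_t,r^{-n-1})$.

Put $L_N^a=\sum_{n=0}^{N-1}\log^+(f_{n+1}^a/f_n^a)$, and fix $\kappa_1\in(\kappa,\sigma)$. By Lemma \ref{osc},
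\[
\int_0^1\!\!\int\sum_{N=1,2,4,\dots}N^{-\kappa_1}L_N^a\,d\nu_t\,da\ll1 .
\]
By Markov's inequality, there are $a$ and a Borel set $G$ with $\nu_t(G)\ge\frac12$ such that $L_N^a\le CN^{\kappa_1}$ on $G$ for all powers of two $N$. After enlarging $C$, we have $f_n^a\le\exp(Cn^{\kappa_1})$ on $G$ for all $n\ge0$.

An interval $U$ with $r^{-n-1}<|U|\le r^{-n}$, $n\ge0$, meets at most two members of $\mathcal P_n^a$. Therefore
\[
\nu_t(G\cap U)\le2r^{-n}\exp(Cn^{\kappa_1})\ll\phi(|U|).
\]
The bound $\nu_t(G\cap U)\ll\phi(|U|)$ is trivial when $|U|>1$. Since $\nu_t$ is supported on $X+tY$, summing over any cover gives $\HC^\phi(X+tY)\gg1$. \qed

\section{Proof of Theorem \ref{counter}}

We find a short list of frequencies $\xi$, each with a target value, such that every point $v$ of the sumset has some $\xi v$ very close to its target modulo $1$. In \cite{NPS}, resonant frequencies come from a special choice of $t$. Here $t$ is given, and we create them by thinning the two sets.

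A \emph{code} in base $r$ is a non-empty set $\cA$ of words of a common length $p$ over $\{0,\dots,r-1\}$ that omits the word all of whose letters are $r-1$. Put
\[
\dim\cA=\frac{\log\#\cA}{p\log r}.
\]
Let $\Sigma(\cA)$ be the set of all shifts of infinite concatenations of words of $\cA$. It is a one-sided subshift of entropy $\dim\cA\cdot\log r$. Let $X(\cA)$ be the set of numbers with base-$r$ expansion in $\Sigma(\cA)$. No sequence in $\Sigma(\cA)$ is eventually equal to $r-1$. Hence every non-empty subshift of $\Sigma(\cA)$ defines a $\times r$-invariant set. By Furstenberg's theorem, the dimension of this set is the entropy divided by $\log r$.

A code $\cA'$ \emph{refines} $\cA$ if its words are concatenations of words of $\cA$. In that case $\Sigma(\cA')\subset\Sigma(\cA)$. We use the same terms for codes $\cB$ in base $s$, and write $Y(\cB)$ for the corresponding set.

\begin{proposition}\label{step}
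Let $t\in\R$. Let $\cA$ and $\cB$ be codes in bases $r$ and $s$ with $\dim\cA>\alpha$ and $\dim\cB>\beta$, and suppose that $\cA$ contains the all-zero word. Then there is $\eps_0>0$ with the following property. For every $\zeta>0$, there are $\rho\in(0,\zeta)$ and refinements $\cA',\cB'$ of $\cA,\cB$ such that:
\begin{itemize}
\item $\cA'$ contains the all-zero word;
\item $\alpha<\dim\cA'<\alpha+\zeta$ and $\beta<\dim\cB'<\beta+\zeta$;
\item $X(\cA')+tY(\cB')$ is covered by at most $\rho^{-1+\eps_0}$ open intervals of length $\rho$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose, in this order, positive integers $h,K,R$ and a number $\delta\in(0,1)$ with
\[
r^{h-1}\ge s^4,\qquad\Big(1-\frac hK\Big)\dim\cA>\alpha,\qquad s^{R-3}\ge r^K,\qquad\dim\cB-\delta(K+1)R>\beta .
\]
Put $\eps_0=\delta/(2R+2)$. Let $L$ be a large common multiple of the word lengths of $\cA$ and $\cB$, and put
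\[
P=\lfloor s^{\delta L}\rfloor,\qquad\rho=s^{-(R+1)L}.
\]
Implied constants in this proof are independent of $L$.

\smallskip
\emph{The code $\cA'$.} Let $\cA'$ consist of the concatenations of words of $\cA$ that have length $KL$ and begin with $hL$ zeros. It contains the all-zero word, and $\dim\cA'=(1-h/K)\dim\cA>\alpha$.

Let $x\in X(\cA')$. For some $0\le e<KL$, the digits of $x$ in positions $e+1,\dots,e+hL$ vanish. Taking $i=\lceil e/L\rceil$, we see that
\begin{equation}\label{zero}
\|r^{iL}x\|\le r^{-(h-1)L}\le s^{-4L}\qquad\text{for some }i\in\{0,\dots,K\}.
\end{equation}

\emph{The frequencies.} For each $0\le i\le K$, Dirichlet's theorem gives an integer $1\le q_i\le s^{2L}$ such that $\xi_i:=q_ir^{iL}$ satisfies
\begin{equation}\label{dirichlet}
\|\xi_it\|\le s^{-2L}.
\end{equation}
Note that $1\le\xi_i\le s^{2L}r^{KL}\le s^{(R-1)L}$.

\smallskip
\emph{The code $\cB'$.} Identify each base-$s$ word of length $L$ with the integer $w\in[0,s^L)$ that it represents. Assign to $w$ the point
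\[
\big(\xi_i\,t\,s^{-lL}w\big)_{0\le i\le K,\ 1\le l\le R}\in(\R/\Z)^{(K+1)R}.
\]
Partition this torus into $P^{(K+1)R}$ cubes of side $1/P$. There are $s^{L\dim\cB}$ concatenations of words of $\cB$ that have length $L$. Let $\cB'$ consist of those assigned to a most popular cube. Then
\[
\dim\cB'\ge\dim\cB-\delta(K+1)R>\beta .
\]
Moreover, there are real numbers $c_0,\dots,c_K$ such that
\begin{equation}\label{pigeon}
\Big\|\sum_{l=1}^R\xi_i\,t\,s^{-lL}w_l-c_i\Big\|\le\frac RP
\qquad(0\le i\le K,\ \ w_1,\dots,w_R\in\cB').
\end{equation}

\emph{The sumset.} Let $x\in X(\cA')$ and $y\in Y(\cB')$. Choose $i$ as in \eqref{zero}. For some $0\le j<L$ we can write
\[
s^jy=b+\sum_{l\ge1}s^{-lL}w_l,
\]
with all $w_l\in\cB'$ and an integer $0\le b<s^j$. Then
\[
\xi_is^j(x+ty)=q_is^j\,(r^{iL}x)+b\,(\xi_it)+\sum_{l=1}^R\xi_i\,t\,s^{-lL}w_l+\xi_it\sum_{l>R}s^{-lL}w_l .
\]
By \eqref{zero} and \eqref{dirichlet}, each of the first two terms is within $s^{-L}$ of an integer. The third term is controlled by \eqref{pigeon}. The fourth has modulus at most $|t|\xi_is^{-RL}\le|t|s^{-L}$. Since $P\le s^L$, every $v\in X(\cA')+tY(\cB')$ satisfies
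\begin{equation}\label{bohr}
\|\xi_is^jv-c_i\|\le\frac{R+2+|t|}{P}
\end{equation}
for at least one of the $(K+1)L$ pairs $(i,j)$.

Fix such a pair and put $\xi=\xi_is^j\in[1,s^{RL}]$. The solutions of \eqref{bohr} with $|v|\le1+|t|$ are covered by $O(\xi)$ intervals of length $O(1/(P\xi))$. Since $\rho\le1/(P\xi)$, they are covered by $O(1/(P\rho))$ open intervals of length $\rho$. So the whole sumset is covered by $O(L/(P\rho))$ such intervals. As $P\ge\frac12\rho^{-2\eps_0}$, this number is at most $\rho^{-1+\eps_0}$ when $L$ is large.

Finally, keep only $\lfloor r^{\alpha KL}\rfloor+1$ words of $\cA'$, including the all-zero word, and only $\lfloor s^{\beta L}\rfloor+1$ words of $\cB'$. This can only shrink the sumset. For large $L$, the dimensions lie in the required ranges and $\rho<\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
We may assume $\Lambda\ne\emptyset$. Let $t^{(1)},t^{(2)},\dots$ list each element of $\Lambda$ infinitely often. Let $\cA_0$ and $\cB_0$ be the largest codes of some word length, taken so large that $\dim\cA_0>\alpha$ and $\dim\cB_0>\beta$.

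At stage $k\ge1$, apply Proposition \ref{step} to $\cA_{k-1}$, $\cB_{k-1}$ and $t^{(k)}$. With the resulting $\eps_0$, put $\eps_k=\min(\eps_0/2,1/(k+1))$. Choose $\zeta\le1/k$ so small that
\[
\rho^{-1+\eps_0}\psi(\rho)\le\frac1k\quad\text{and}\quad\rho^{\eps_k}\le F(\eps_k)\qquad\text{for all }0<\rho<\zeta .
\]
Let $\cA_k$ and $\cB_k$ be the refinements obtained. The set $E_k=X(\cA_k)+t^{(k)}Y(\cB_k)$ satisfies
\begin{equation}\label{stage}
\HC^\psi(E_k)\le\frac1k,\qquad\HC^{1-\eps_k}(E_k)\le F(\eps_k).
\end{equation}

Let $X$ and $Y$ be the invariant sets defined by the subshifts $\bigcap_k\Sigma(\cA_k)$ and $\bigcap_k\Sigma(\cB_k)$. For each $t\in\Lambda$ we have $X+tY\subset E_k$ for infinitely many $k$. So \eqref{stage} gives (i) and (ii).

It remains to compute the dimensions. Clearly $\dim X\le\lim_k\dim\cA_k=\alpha$. For the lower bound, fix $n$. Word counts in a subshift are submultiplicative, so the entropy is the infimum of their normalized logarithms. Hence the sequences in $\Sigma(\cA_k)$ have at least $r^{\alpha n}$ distinct prefixes of length $n$. These finite sets of prefixes decrease with $k$, so they stabilize. By compactness, each surviving prefix begins a sequence in $\bigcap_k\Sigma(\cA_k)$. The intersection therefore has entropy at least $\alpha\log r$, and $\dim X=\alpha$. The same argument gives $\dim Y=\beta$.
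\end{proof}

\end{document}
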